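\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\cg}{conn.gon}

\begin{document}
\title{On the Connecting Gonality of General Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least gonality of a curve joining two general points of a
very general hypersurface of dimension $n$ and degree $d\ge 2n+2$ is
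$d-\sqrt{2n}+O(1)$, and we find its exact value for all $n$ outside a set of
density zero. The proof rests on a bound for the linear span of rational
curves on complete intersections just beyond the Calabi--Yau range.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subseteq\PP^{n+1}$ be a complex hypersurface of degree $d$. A line
meeting $X$ with multiplicity $h$ at a point $p$ has $d-h$ further points of
intersection. If the line turns about $p$ in a rational family, keeping its
order of contact, then these points trace a curve with a map of degree $d-h$
to $\PP^1$. One would like to know how small the gonality of a curve on $X$
can be, if it has to pass through prescribed general points. Write
$\cg_s(X)$ for the least integer $g$ such that $s$ general points of $X$ lie
on an irreducible curve in $X$ of gonality at most $g$. The number
$\cg(X)=\cg_2(X)$ is the \emph{connecting gonality}; it equals $1$ exactly
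when $X$ is rationally connected.

The connecting gonality was introduced by Bastianelli, De Poi, Ein,
Lazarsfeld and Ullery \cite{BDELU}. The version for $s$ points is due to
Chen, Lazarsfeld and Moretti \cite{CLM}, who note that for smooth $X$ of
fixed dimension it is asymptotic to $d$. Suppose from now on that $X$ is very
general and $d\ge 2n+2$. Bastianelli, Ciliberto, Flamini and Supino
\cite{BCFS1} showed that the case $s=1$ gives $d-2\sqrt n+O(1)$. For two
points and $n\ge4$, they proved in \cite{BCFS2} that
\begin{equation}\label{known}
\Big\lfloor\frac{\sqrt{8n+1}+1}{2}\Big\rfloor\;\le\; d-\cg(X)\;\le\;
\Big\lfloor\frac{\sqrt{16n+25}-3}{2}\Big\rfloor .
\end{equation}
The two sides grow like $\sqrt{2n}$ and $2\sqrt n$, and they expressed the
belief that the right hand side is far from sharp. To our knowledge
(\ref{known}) has not been improved since.

The left hand side of (\ref{known}) is
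\[ h(n)=\max\big\{h:\tbinom h2\le n\big\}. \]
We will show that it is the true value for almost all $n$.

\begin{Theorem}\label{main}
There is an integer $n_0$ with the following property. Let $n\ge n_0$, and
let $X\subseteq\PP^{n+1}$ be a very general hypersurface of degree
$d\ge 2n+2$. Then
\[ h(n)\;\le\; d-\cg(X)\;\le\; h(n+4^9). \]
More generally, for $2\le s\le n$,
\[ \min\big\{h(n),\lfloor n/s\rfloor+1\big\}\;\le\; d-\cg_s(X)\;\le\;
\min\big\{h(n+4^9),\lfloor n/s\rfloor+1\big\}. \]
\end{Theorem}

Thus, for $n\ge n_0$, we have
\begin{equation}\label{formula}
\cg(X)=d-\Big\lfloor\frac{\sqrt{8n+1}+1}{2}\Big\rfloor
\end{equation}
whenever the interval $(n,n+4^9]$ contains no triangular number. This omits
only $O(\sqrt N)$ of the dimensions $n\le N$. For the large omitted
dimensions the theorem leaves two consecutive values, and we do not decide
between them.

The main step is Theorem \ref{span} of section \ref{span.section}, which
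bounds the span of rational curves on complete intersections of type
$(1,2,\dots,q)$. Its proof uses some sheaves on $\PP^1$ constructed in section
\ref{sheaves.section}. Theorem \ref{main} is deduced in section
\ref{gonality.section}, and section \ref{comments.section} has further
comments on earlier work.

We work over $\mathbb C$. The gonality of a curve is that of its
normalisation, and rational curves are irreducible and complete. The constants
implied by $O(\cdot)$ are absolute.

\section{Preliminaries}
We refer to Koll\'ar's book \cite{Ko} for the deformation theory of rational
curves.

\subsection{Sheaves on $\PP^1$.}
Write $\OO=\OO_{\PP^1}$. Let $\FF$ be a coherent sheaf with
$\FF/\text{torsion}\cong\bigoplus\OO(a_\alpha)$. Its degree includes the
length of the torsion, so that $\chi(\FF(\tau-1))=\deg\FF+\tau\rank\FF$.
Define
\[ \nu(\FF)=h^1(\FF(-1))=\sum_\alpha\max(0,-a_\alpha). \]
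Then $\nu(\FF)\ge-\deg\FF$, with equality if $\FF$ is a subsheaf of a trivial
bundle. The number $\nu$ does not increase on passing to a quotient, and
$\nu(\FF)\le\nu(\FF')+\nu(\FF/\FF')$ for $\FF'\subseteq\FF$.

For a real number $a$, we write $\FF\ge a$ if every $a_\alpha\ge a$. This
property passes to quotients, and it implies
\begin{equation}\label{slope}
\deg\FF\ge a\rank\FF,\qquad \nu(\FF)\le\max(0,-a)\rank\FF .
\end{equation}

\subsection{Lines of high contact.}
For $p\in X$, let $\Lambda_p^h$ be the set of lines having contact of order at
least $h$ with $X$ at $p$. If $p=[1,0,\dots,0]$, write the equation of $X$ as
\begin{equation}\label{taylor}
F=\sum_{j=1}^d x_0^{d-j}f_j(x_1,\dots,x_{n+1}),\qquad \deg f_j=j.
\end{equation}
Then $\Lambda_p^h=\{f_1=\dots=f_{h-1}=0\}\subseteq\PP^n$. We will use two known
results.

\begin{Theorem}\label{cited}
Let $n\ge3$, and let $X\subseteq\PP^{n+1}$ be very general of degree
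$d\ge2n+2$.
\begin{enumerate}
\item[(a)] {\rm(\cite[Prop.~2.12]{BCFS1}, see also
\cite[Prop.~4.1]{BCFS2}.)} Suppose that $X$ is covered by a family of
irreducible curves of gonality $d-h$, with $h\ge3$. Then for a general member
$C$ there is a point $p\in X$, such that the projection from $p$ maps $C$ onto
a rational curve in $\Lambda_p^h$.
\item[(b)] {\rm(\cite[Theorem 1.1]{BCFS2}.)} For every $p\in X$ and
$2\le h\le n+1$, we have $\dim\Lambda_p^h=n+1-h$.
\end{enumerate}
\end{Theorem}

The point $p$ in (a) need not be a general point of $X$. Hence we have to
allow special complete intersections in what follows.

\subsection{The universal complete intersection.}
Let $V$ be a vector space of dimension $n+1$, let $\PP V$ be the space of lines
in $V$, and let $G=GL(V)$. For a positive integer $q$, define
\[ S=\bigoplus_{j=1}^q\Sym^jV^*,\qquad
U=\{(f,v)\in S\times\PP V: f_1(v)=\dots=f_q(v)=0\}. \]
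The variety $U$ is irreducible of dimension $\dim S+n-q$. The general fibre of
$U\to S$ has canonical bundle $\OO(m)$, where
\[ m=\binom{q+1}2-n-1 . \]
Throughout sections \ref{sheaves.section} and \ref{span.section} we assume that
\begin{equation}\label{standing}
q\le2\sqrt n\qquad\text{and}\qquad m\ge4^9 .
\end{equation}

\begin{Definition}
Let $Y\subseteq U$ be an irreducible closed $G$--stable subvariety. A
\emph{covering family} of $Y$ consists of a smooth irreducible $G$--variety $B$
and a dominant equivariant morphism
\[ (f,u):B\times\PP^1\longrightarrow Y, \]
which is nonconstant on the curves $\{\xi\}\times\PP^1$. Here $G$ acts
trivially on $\PP^1$.
\end{Definition}

Since $S$ is affine, $f$ factors through $B$. We do not require $f:B\to S$ to
be dominant.

\section{The sheaves attached to a covering family}\label{sheaves.section}
Fix $Y$ as above, of codimension $c<n$ in $U$, and a covering family of $Y$.

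We follow Clemens, Ein and Voisin \cite{Cl,Ein,Vo} in presenting the normal
sheaf of the family as a quotient of the bundle of forms vanishing at a point.
The device of lifting a family to the variety of pointed lines comes from
\cite{Vo,Pa,ClR}, and the use of scrolls through the curve comes from Coskun
and Riedl \cite{CR1}. Here the scrolls will be the ones given by the
Harder--Narasimhan filtration of $u^*T_{\PP V}$. We lift the curve both to a
flag variety and to a Grassmannian. The first lift will force a certain degree
to be large, and the second will force it to be small.

\subsection{The subbundles $W_k$.}
Let $\xi\in B$ be general. The corresponding curve $u:\PP^1\to\PP V$, of degree
$e>0$, is given by a subbundle $L\cong\OO(-e)$ of $V_\OO=V\otimes\OO$. Write
\[ Q=V_\OO/L=\bigoplus_{\alpha=1}^n\OO(b_\alpha),\qquad
b=b_1\ge\dots\ge b_n\ge0,\qquad \sum b_\alpha=e . \]
The space of linear forms vanishing on the curve is $H^0(Q^*)$. Hence the
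dimension of the span of $u(\PP^1)$ is the number of positive $b_\alpha$.

For $k\ge1$, define
\[ t_k=\frac b{4^k},\qquad \gamma_k=\#\{\alpha:b_\alpha>t_k\},\qquad
\lambda_k=\sum_{\alpha\le\gamma_k}b_\alpha,\qquad \delta_k=e-\lambda_k . \]
Then
\begin{equation}\label{basic}
\gamma_k\ge1\qquad\text{and}\qquad\gamma_kt_k\le\lambda_k\le e .
\end{equation}
Let $W_k\subseteq V_\OO$ be the preimage of
$\bigoplus_{\alpha\le\gamma_k}\OO(b_\alpha)\subseteq Q$. It has rank
$\gamma_k+1$ and degree $-\delta_k$, and does not depend on the splitting of
$Q$. Replace $B$ by the $G$--stable open set where the splitting type of $Q$ is
the generic one. By cohomology and base change, $W_k$ then defines an
equivariant morphism from $B\times\PP^1$ to a Grassmannian.

With $S_\OO=S\otimes\OO$, define
\[ M=\ker\Big(S_\OO\to\bigoplus_{j=1}^qL^{-j}\Big),\qquad
I_k=\ker\Big(S_\OO\to\bigoplus_{j=1}^q\Sym^jW_k^*\Big)\subseteq M . \]
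The bundle $M$ has rank $\dim S-q$ and degree $-(n+1+m)e$. The ideal of a
linear space is generated by linear forms. So $M$ is a quotient of a sum of
copies of $Q^*$, and $I_k$ of a sum of copies of $(V_\OO/W_k)^*$. Therefore
\begin{equation}\label{MI}
M\ge-b,\qquad I_k\ge-\min(t_k,\delta_k).
\end{equation}

\subsection{Three cokernels.}
Fix $k$ and write $W=W_k$. Let $T$ be the trivial bundle $T_\xi B\otimes\OO$.
Differentiating $L$, $W$ and the flag $L\subseteq W$ along $B$, we get maps
from $T$ to the pullbacks of the tangent bundles of $\PP V$, the Grassmannian
and the flag variety. All three are surjective, since these spaces are
homogeneous under $G$. Call their kernels $K_L$, $K_W$ and $K=K_L\cap K_W$.
Then
\begin{equation}\label{kernels}
\begin{aligned}
\deg K_L&=-(n+1)e, & K_L/K&\cong E:=\Hom(W/L,V_\OO/W),\\
\deg K_W&=-(n+1)\delta_k,\quad & K_W/K&\cong\Hom(L,W/L).
\end{aligned}
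\end{equation}
The differential of $f$ gives a map $T\to S_\OO$. Differentiating the identity
$f(u)=0$ shows that it carries $K_L$ into $M$. Define
\[ N=\coker(K_L\to M),\quad N_k=\coker(K\to M),\quad
P_k=\coker(K_W\to S_\OO). \]
With $K_0=\ker(K_L\to M)$, we have an exact sequence
\begin{equation}\label{fourterm}
K_0\longrightarrow E\longrightarrow N_k\longrightarrow N\longrightarrow0 .
\end{equation}
Since $K_0$ is a subsheaf of the trivial bundle $T$,
\begin{equation}\label{degN}
\deg N=-me+\deg K_0=-me-\nu(K_0).
\end{equation}

\begin{Lemma}\label{degrees}
We have $\rank N\le c+1\le n$ and $me\le(c+1)b$. Moreover, for $1\le k\le8$,
\[ \rank N_k\le2n\gamma_k,\qquad \nu(N_k)\ge\tfrac34\,n\lambda_k,\qquad
\deg P_k\le(n+1)\delta_k . \]
\end{Lemma}
\begin{proof}
By generic smoothness, the differential of $B\times\PP^1\to Y$ has generic rank
$\dim Y$. Its restriction to $T$ has rank at least $\dim Y-1$, so $K_L\to M$
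has rank at least $\dim Y-1-n=\rank M-c-1$. This bounds $\rank N$. Since
$N\ge-b$, formulae (\ref{slope}) and (\ref{degN}) give
$me\le\nu(N)\le(c+1)b$.

By (\ref{fourterm}), $\rank N_k\le n+\gamma_k(n-\gamma_k)\le2n\gamma_k$. The
kernels of $K\to M$ and $K_W\to S_\OO$ lie in $T$, so they have degree at most
zero. Hence $\deg P_k\le-\deg K_W=(n+1)\delta_k$, and
\[ \deg N_k\le\deg M-\deg K=-me+\deg E . \]
Now $\deg E=\gamma_k\delta_k-(n-\gamma_k)\lambda_k=\gamma_ke-n\lambda_k$. We
have $b\ge4^9e/n$ by the first part, so $t_k\ge4e/n$ for $k\le8$. Then
$\gamma_ke\le n\lambda_k/4$ by (\ref{basic}), which gives the bound for
$\nu(N_k)$.
\end{proof}

Let $J_k$ be the image of $I_k$ in $N_k$. For $k\ge2$, set
$g_k=\gamma_k-\gamma_{k-1}$. This is the number of $b_\alpha$ in the interval
$(t_k,4t_k]$.

\begin{Lemma}\label{rankJ}
If $k\ge2$ and $\delta_k>0$, then $\rank J_k\le n\,(3+4^k+3g_k)$.
\end{Lemma}
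\begin{proof}
Some $b_\alpha$ lies in $[1,t_k]$, so $t_k\ge1$ and there is an integer $\tau$
with $2t_k\le\tau\le3t_k$. Since $J_k\ge-t_k$,
\[ t_k\rank J_k\le\chi(J_k(\tau-1))\le h^0(N_k(\tau-1)). \]
From (\ref{fourterm}),
\[ h^0(N_k(\tau-1))\le h^0(N(\tau-1))+h^1(K_0(\tau-1))+h^0(E(\tau-1)). \]
The first term on the right is at most $\deg N+n\tau+\nu(N)$, and the second is
at most $\nu(K_0)$. By (\ref{degN}), their sum is at most
$n(\tau+b)\le n(3+4^k)t_k$.

The bundle $E$ is the sum of the $\OO(b_\beta-b_\alpha)$ for
$\alpha\le\gamma_k<\beta$. If $\alpha\le\gamma_{k-1}$, then
$b_\beta-b_\alpha<-3t_k$, and the summand contributes nothing to the third
term. There are at most $ng_k$ other summands. Each has negative degree, so it
contributes at most $\tau\le3t_k$. The lemma follows.
\end{proof}

\subsection{A pencil of linear forms.}
Assume $\delta_k>0$. The bundle $W^*=W_k^*$ is globally generated, of rank
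$\gamma_k+1$ and degree $\delta_k$. Hence it has a summand
\begin{equation}\label{ell}
\ell:\OO(a)\hookrightarrow W^*\qquad\text{with}\qquad
a\ge\frac{\delta_k}{2\gamma_k}>0 .
\end{equation}
For an integer $i\ge1$, define
\[ D_i=\bigoplus_{i<j\le q}\ell^{\,i}\cdot\Sym^{j-i}W^*\;\subseteq\;
\bigoplus_{j=1}^q\Sym^jW^*=S_\OO/I_k . \]
It is the image of $\bigoplus_j(\Sym^{j-i}W^*)(ia)$, so $D_i\ge ia$.

\begin{Lemma}\label{pencil}
Let $\FF$ be a quotient of $M/I_k$ with $\nu(\FF)>qi\lambda_k$. Then $ia<b$,
and the image of $D_i\cap(M/I_k)$ in $\FF$ has rank at least
$(\nu(\FF)-qi\lambda_k)/b$.
\end{Lemma}
\begin{proof}
Let $H=(W/L)^*=\bigoplus_{\alpha\le\gamma_k}\OO(-b_\alpha)$ be the kernel of
$W^*\to L^{-1}$. Then $H\ge-b$ and $\nu(H)=\lambda_k$. Since $a>0$, the map
$\ell$ does not factor through $H$, so it vanishes on $L$ at only finitely many
points of $\PP^1$. Choose $\ell'\in V^*$ which is nonzero on $L$ at those
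points. Let $A_j\subseteq\Sym^jW^*$ be the subsheaf generated by the monomials
of degree $j$ in $\ell,\ell'$.

We claim that $W^*A_{j-1}\to L^{-j}$ is surjective, with kernel $HA_{j-1}$.
This is a local statement, so we may trivialise $\OO(a)$ and assume by symmetry
that $\ell'$ generates $L^{-1}$. Then $W^*=H\oplus\OO\ell'$, and
$\ell\equiv\varphi\ell'\pmod H$ for some function $\varphi$. Replacing one
factor at a time, we get
$\ell^r\ell'^{\,j-r}\equiv\varphi^r\ell'^{\,j}$ modulo $HA_{j-1}$. Hence
$W^*A_{j-1}=HA_{j-1}+\OO\ell'^{\,j}$. Since $\ell'^{\,j}$ generates $L^{-j}$,
the claim follows. Consequently
\[ (M/I_k)\Big/\bigoplus_jHA_{j-1}\;\cong\;
\bigoplus_j\big(\Sym^jW^*/\,W^*A_{j-1}\big), \]
and this sheaf is globally generated, so it has $\nu=0$.

Now $HA_{j-1}$ is the sum of the sheaves $\ell^r\ell'^{\,j-1-r}H$ for
$0\le r<j$, and such a sheaf is a quotient of $H(ra)$. Let $\FF'\subseteq\FF$
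be the image of all those with $r\ge i$. At most $qi$ of them have $r<i$, and
each has $\nu\le\lambda_k$. Thus $\nu(\FF/\FF')\le qi\lambda_k$. Since
$\FF'\ge ia-b$, we obtain
\[ 0<\nu(\FF)-qi\lambda_k\le\nu(\FF')\le\max(0,b-ia)\rank\FF' . \]
As $\FF'$ lies in the image of $D_i\cap(M/I_k)$, both assertions follow.
\end{proof}

\section{The span of the rational curves}\label{span.section}

\begin{Theorem}\label{span}
Let $n$ be sufficiently large, and assume {\rm(\ref{standing})}. Let
$Y\subseteq U$ be an irreducible closed $G$--stable subvariety of codimension
$c<n$, and let $y\in Y$ be very general. Then the rational curves in $Y$
through $y$ together span a subspace of $\PP V$ of dimension at most
$4^8(c+1)/m$.
\end{Theorem}

We first treat a single curve, keeping the notation of the previous section.

\begin{Proposition}\label{single}
For sufficiently large $n$, every covering family of $Y$ has $\delta_8=0$. Its
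general member spans a subspace of dimension at most $4^8(c+1)/m$.
\end{Proposition}
\begin{proof}
If $\delta_8=0$, then the span has dimension $\gamma_8\le e/t_8=4^8e/b$, which
is at most $4^8(c+1)/m$ by Lemma \ref{degrees}. So assume $\delta_8>0$. Then
$\delta_k>0$ for all $k\le8$, and we will derive a contradiction.

\smallskip
\noindent Step 1: We show that
\begin{equation}\label{small}
\delta_4=O(n^{-1/6}e).
\end{equation}
Since $\gamma_1\ge1$ and $\gamma_4\le n$, there is a $k\in\{1,2,3\}$ with
$\gamma_{k+1}\le n^{1/3}\gamma_k$. By (\ref{basic}),
\[ \lambda_{k+1}\le\lambda_k+\gamma_{k+1}t_k\le2n^{1/3}\lambda_k . \]
Let $J$ be the image of $I_{k+1}$ in $N_k$. By (\ref{MI}) and Lemma
\ref{degrees}, $\nu(J)\le2n\gamma_kt_{k+1}\le n\lambda_k/2$. Hence
\[ \nu(N_k/J)\ge\tfrac14\,n\lambda_k\ge\tfrac18\,n^{2/3}\lambda_{k+1}. \]
The sheaf $N_k/J$ is a quotient of $M/I_{k+1}$. Take
$i=\lfloor n^{1/6}/17\rfloor$, so that $qi<n^{2/3}/8$, and apply Lemma
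\ref{pencil} to $W_{k+1}$. It gives $ia<b$, so by (\ref{ell}) and
(\ref{basic}),
\[ \delta_4\le\delta_{k+1}\le\frac{2\gamma_{k+1}b}{i}
\le\frac{2\cdot4^{k+1}e}{i}. \]
This proves (\ref{small}).

\smallskip
\noindent Step 2: We make a new choice of $k$. There is a $k\in\{5,6,7,8\}$
with
\[ g_k\le n^{1/3}g_{k+1}, \]
since otherwise $g_8\ge1$ and $g_5>ng_8\ge n$. By (\ref{MI}) and Lemma
\ref{rankJ},
\[ \nu(J_k)\le\min(t_k,\delta_k)\rank J_k=O\big(n\,(\delta_k+g_kt_k)\big). \]
From the definitions, $g_kt_k\le\delta_{k-1}\le\delta_4$. By the choice of $k$,
we also have $g_kt_k\le4n^{1/3}g_{k+1}t_{k+1}\le4n^{1/3}\delta_k$. So we get
two estimates:
\begin{equation}\label{two}
\nu(J_k)=O(n^{5/6}e)\qquad\text{and}\qquad\nu(J_k)=O(n^{4/3}\delta_k).
\end{equation}

\smallskip
\noindent Step 3: Consider the sheaves
\[ \FF=N_k/J_k=M/(\im K+I_k),\qquad \overline P=S_\OO/(\im K_W+I_k). \]
The kernel of $P_k\to\overline P$ is a quotient of $J_k$, so its degree is at
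least $-\nu(J_k)$. By Lemma \ref{degrees} and the second estimate in
(\ref{two}),
\begin{equation}\label{upper}
\deg\overline P\le(n+1)\delta_k+\nu(J_k)=O(n^{4/3}\delta_k).
\end{equation}

On the other hand, $\lambda_k\ge e/2$ for large $n$ by (\ref{small}). So Lemma
\ref{degrees} and the first estimate in (\ref{two}) give
$\nu(\FF)\ge n\lambda_k/2$. Take $i=\lfloor\sqrt n/8\rfloor$, so that
$qi\le n/4$, and apply Lemma \ref{pencil} to $W_k$. The image of
$D_i\cap(M/I_k)$ in $\FF$ has rank at least
\[ \frac{n\lambda_k}{4b}\ge\frac{n\gamma_k}{4^9}. \]
The kernel of $\FF\to\overline P$ is a subquotient of $K_W/K$, so it has rank
at most $\gamma_k$ by (\ref{kernels}). Hence the image $\overline D$ of $D_i$
in $\overline P$ has rank at least $\gamma_k(4^{-9}n-1)$. Now
$\overline D\ge ia$, and $\overline P/\overline D$ is globally generated.
Therefore, by (\ref{slope}) and (\ref{ell}),
\begin{equation}\label{lower}
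\deg\overline P\ge\deg\overline D\ge
\tfrac12\,\lfloor\sqrt n/8\rfloor\,(4^{-9}n-1)\,\delta_k .
\end{equation}
The coefficient of $\delta_k$ in (\ref{lower}) has order $n^{3/2}$. Since
$\delta_k>0$, this contradicts (\ref{upper}) as soon as $n$ exceeds an absolute
constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
Let $\widetilde Y\to Y$ be a projective resolution of singularities. It is an
isomorphism near $y$, and every rational curve in $\widetilde Y$ through $y$ is
free \cite[II.3.11]{Ko}. Suppose that these curves span a subspace of dimension
$\sigma>0$ in $\PP V$, and choose finitely many which span it. Attach them to a
copy of $\PP^1$ which is contracted to $y$. The pullback of $T_{\widetilde Y}$
is globally generated on each component of this tree, so the tree deforms to a
free rational curve \cite[II.7.6]{Ko}.

The deformations of that curve form a smooth irreducible family $B_0$ which
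covers $\widetilde Y$. By semicontinuity, a general member of $B_0$ spans a
subspace of dimension at least $\sigma$. Now $G\times B_0$ is a covering family
of $Y$, and Proposition \ref{single} applies to it.
\end{proof}

Let $Z_e$ be the constructible set of triples
$(f,v,v')\in S\times\PP V\times\PP V$ such that $v,v'$ lie in the image of a
morphism $\PP^1\to\{f=0\}$ of degree $e$.

\begin{Corollary}\label{pairs}
Let $n$ be sufficiently large, and assume {\rm(\ref{standing})}. Then
$\dim Z_e\le\dim S+n-q$ for every $e\ge1$.
\end{Corollary}
\begin{proof}
Let $B$ be an irreducible component of the space of pairs $(f,u)$, where
$u:\PP^1\to\{f=0\}$ has degree $e$. It is $G$--stable, since $G$ is connected.
Let $Y\subseteq U$ be the closure of the image of $B\times\PP^1$, and let $c$
be its codimension. The image $Z$ of $B\times\PP^1\times\PP^1$ in $Z_e$ is
irreducible and dominates $Y$.

A very general fibre of $Z\to Y$ has dimension at most $c$. This is clear if
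$c\ge n$. If $c<n$, then the dimension is at most
$\lfloor(c+1)/4\rfloor\le c$ by Theorem \ref{span}. Hence
$\dim Z\le\dim Y+c=\dim U$, and finitely many such $Z$ cover $Z_e$.
\end{proof}

\section{The connecting gonality}\label{gonality.section}
Theorem \ref{main} is the conjunction of the following two propositions. (For
its first assertion, note that $h(n)\le\lfloor n/2\rfloor+1$ when $n\ge4$.) In
both, $X$ is very general of degree $d\ge2n+2$, and $2\le s\le n$.

\begin{Proposition}\label{obstruction}
Let $n$ be sufficiently large, and write $\cg_s(X)=d-h$. Then
$h\le h(n+4^9)$ and $s(h-1)\le n$.
\end{Proposition}

\begin{Proposition}\label{construction}
If $2\le h\le h(n)$ and $s(h-1)\le n$, then $\cg_s(X)\le d-h$.
\end{Proposition}

For $s=2$ the second proposition is \cite[Theorem 1.3]{BCFS2}. Our proof of it
extends their construction to $s$ points.

\begin{proof}[Proof of Proposition \ref{obstruction}]
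We may assume $h\ge3$. The curves on $X$ fall into countably many families, so
there is an irreducible family of curves of gonality $d-h$ passing through $s$
general points. Theorem \ref{cited}(a) then gives the following statement.
\begin{itemize}
\item[($*$)] A general $s$--tuple $z_1,\dots,z_s\in X$ lies on lines
$v_1,\dots,v_s$ which belong to one rational curve in $\Lambda_p^h$, for some
$p\in X$.
\end{itemize}
Since $d\ge2n$, the hypersurface $X$ contains no line. So $v_1,\dots,v_s$
determine $z_1,\dots,z_s$ up to finitely many choices.

Set $q=h(n+4^9)$. Then $\binom q2\le n+4^9<\binom{q+1}2$, so (\ref{standing})
holds for large $n$. Let $R$ be the space of forms of degree $d$ on
$\PP^{n+1}$. Let $\Omega_e$ be the set of quadruples $(F,p,v,v')$, where
$F\in R$ vanishes at $p$, and $v,v'$ lie in the image of a morphism
$\PP^1\to\Lambda_p^{q+1}$ of degree $e$. By (\ref{taylor}), each fibre of
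$\Omega_e\to\PP^{n+1}$ is the product of $Z_e$ with the space of all
$(f_{q+1},\dots,f_d)$. The latter has dimension $\dim R-1-\dim S$. Hence
Corollary \ref{pairs} gives
\[ \dim\Omega_e\le\dim R+2n-q . \]
For very general $F$ and every $e$, the fibre of $\Omega_e$ over $F$ thus has
dimension less than $2n=\dim(X\times X)$. If $h\ge q+1$, then
$\Lambda_p^h\subseteq\Lambda_p^{q+1}$, and this contradicts ($*$). Therefore
$h\le q$.

Finally, by Theorem \ref{cited}(b), the tuples $(p,v_1,\dots,v_s)$ with all
$v_i\in\Lambda_p^h$ depend on $n+s(n+1-h)$ parameters. By ($*$) this number is
at least $sn$, that is, $s(h-1)\le n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
Set $q=h-1$. Consider the variety $\Theta$ of tuples $(F,z_1,\dots,z_s,p)$,
where the $s+1$ points are linearly independent zeros of $F$, and each line
$pz_i$ has contact of order at least $h$ at $p$. It is a vector bundle over the
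space of such configurations of points, hence irreducible. We may take $p$ and
$z_1,\dots,z_s$ to be the coordinate points numbered $0$ and $1,\dots,s$. In
the notation of (\ref{taylor}), the conditions say that $f_1,\dots,f_q$ and
$f_d$ vanish at the coordinate points $v_1,\dots,v_s$ of $\PP^n$.

We claim that $\Theta$ dominates the variety of all $(F,z_1,\dots,z_s)$ with
the $z_i$ independent zeros of $F$. For fixed $F$ and $z_i$, the conditions on
$p$ are
\[ F(p)=0,\qquad \frac{\partial^jF}{\partial x_i^j}(p)=0\qquad
(1\le i\le s,\ 1\le j\le q). \]
Their differentials at $p$ are the linear forms $f_1$ and
$\partial^jf_{j+1}/\partial x_i^j$. Since $sq\le n$, we can choose distinct
variables $w_0$ and $w_{ij}$ ($1\le i\le s$, $1\le j<q$) among
$x_{s+1},\dots,x_{n+1}$. Put
\[ f_1=w_0,\qquad f_{j+1}=\sum_{i=1}^sx_i^jw_{ij}\quad(1\le j<q),\qquad
f_{q+1}=\sum_{i=1}^sx_i^{q+1}. \]
Then the differentials are independent, and the claim follows from the implicit
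function theorem.

Now take general $f_1,\dots,f_q$ vanishing at the $v_i$. They define a smooth
complete intersection $\Lambda_p^h$, which is Fano because $\binom h2\le n$.
Hence it contains a rational curve through $v_1,\dots,v_s$
\cite[IV.3.9, IV.3.10, V.2.13]{Ko}. Let $\Sigma$ be the total space of the
pullback of $\OO_{\PP^n}(1)$ to the normalisation of this curve, with fibre
coordinate $x_0$. It maps finitely onto the cone over the curve, minus its
vertex $p$. The form $F$ restricts to $\sum_{j\ge h}x_0^{d-j}f_j$ on $\Sigma$.

As $f_h,\dots,f_d$ vary subject to $f_d(v_i)=0$, we get a linear system on
$\Sigma$ with finitely many base points. It is not composed with a pencil,
since it contains every $x_0f_{d-1}$ and $x_0^2f_{d-2}$. By Bertini's theorem
its general member is irreducible. This member has degree $d-h$ over $\PP^1$,
so its image in $\{F=0\}$ is an irreducible curve of gonality at most $d-h$
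through all the $z_i$.

The tuples $(F,z_1,\dots,z_s)$ admitting such a curve form a countable union of
constructible sets. By the construction and the claim, they are not contained
in a countable union of proper subvarieties. Hence they contain a dense open
set.
\end{proof}

\section{Comments and Conjectures}\label{comments.section}
The earlier restrictions on rational curves of arbitrary degree that we know of
(see \cite{ClR,RY,CR2,Abe} for hypersurfaces and \cite{BP} for complete
intersections) give finer conclusions than Theorem \ref{span}, but require $m$
to be at least a fixed multiple of $n$. The right hand side of (\ref{known}),
which comes from the Grassmannian technique of Riedl and Yang, likewise
corresponds to $m$ of about $n$. For the value of $q$ which decides
(\ref{formula}), namely $q=h(n)$, we have $0\le m<q$. This is why a result
valid for bounded $m$ was needed.

We have not tried to optimise the constant $4^9$. The integer $n_0$ can be
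computed from the proof, but it is very large. At the other end, the two sides
of (\ref{known}) agree for $4\le n\le16$ with $n\ne9,13,14$ \cite{BCFS2}. It
seems reasonable to expect that there are no exceptions at all.

\begin{Conjecture}
Formula (\ref{formula}) holds for every $n\ge4$.
\end{Conjecture}

Better constants alone would not prove this. If $n+1$ is a triangular number
and $q=h(n)$, then $m=0$ and the general $\Lambda_p^{q+1}$ is a Calabi--Yau
variety. The inequality $me\le(c+1)b$, with which our argument begins, then
says nothing.

\end{document}
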